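# Exact boundary controllability of quasilinear wave equations at and between trapping equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that a quasilinear wave can be steered from one equilibrium to another if every equilibrium on a path joining them satisfies a geodesic convexity condition. For analytic or variational nonlinearities, we show that no geometric condition is needed along the path or at its ends. It suffices that one equilibrium in the same connected component is nontrapping. In particular, exact controllability holds near equilibria whose linearization is not exactly controllable in any time.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and connected, with smooth boundary $\Gamma$ and outer normal $\nu$. Let $\Gamma_0\subset\Gamma$ be nonempty and open, with smooth (possibly empty) boundary, and put $\Gamma_1=\Gamma\setminus\Gamma_0$. Fix an integer $m\ge[n/2]+3$. As in [Y], consider
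$$u_{tt}=N(u):=a(x,\nabla u):\nabla^2u+b(x,\nabla u),\qquad u|_{\Gamma_1}=0,\tag{1}$$
with control $u|_{\Gamma_0}$. The functions $a(x,p)$ and $b(x,p)$ are smooth, and $a$ is symmetric positive definite.

Write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$, $\Sigma_0=(0,T)\times\Gamma_0$, and
$$|v(t)|_k=\sum_{j\le k}\|\partial_t^jv(t)\|_{H^{k-j}},\qquad X^k=\bigcap_{j\le k}C^j([0,T];H^{k-j}(\Omega)).$$
The control space $Y^m$ consists of the $\varphi$ with $\partial_t^k\varphi\in C([0,T];H^{m-k-1/2}(\Gamma))$ for $k\le m-1$ and $\partial_t^{m-1}\varphi\in H^1(\Sigma)$.

A *trajectory* is a solution $u\in X^m$ of (1) with $u|_\Sigma\in Y^m$. By the energy estimate, it is determined by its initial data and its control. Trajectories can be concatenated and reversed in time.

A *state* $\mathbf u=(u_0,u_1)\in H^m\times H^{m-1}$ determines, through (1), the formal time derivatives $u_k\in H^{m-k}$, $k\le m$. These depend smoothly on $\mathbf u$. The state is *admissible* if $u_k|_{\Gamma_1}=0$ for $k\le m-1$. Every state on a trajectory is admissible.

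The set of *equilibria* is
$$\mathcal E=\{w\in H^m:N(w)=0,\ w|_{\Gamma_1}=0\},$$
with the $H^m$ topology. We identify $w$ with the state $(w,0)$.

Let $w\in\mathcal E$ and $A=a(x,\nabla w)\in C^1(\overline\Omega)$. A *ray* is a Lipschitz curve $x(t)\in\overline\Omega$, with a covector $\xi(t)$ of locally bounded variation, such that
$$\dot x=A\xi,\quad A\xi\cdot\xi=1\ \text{ a.e.},\qquad d\xi=-\tfrac12\nabla_x(A\xi\cdot\xi)\,dt-\nu(x)\,d\lambda,$$
where $\lambda\ge0$ is a measure carried by $\{t:x(t)\in\Gamma_1\}$. Thus a ray is a billiard trajectory of the metric $A^{-1}$ that is reflected only by $\Gamma_1$.

Let $T_*(w)\le\infty$ be the supremum of the durations of rays. For smooth coefficients, $T>T_*(w)$ is the geometric control condition of Bardos, Lebeau and Rauch [BLR]. We use only the definition just given.

### Previously known results

Yao [Y] assumes that the distance $\rho$ to some point, in the metric $A^{-1}$, satisfies
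$$\operatorname{Hess}\rho^2\ge\rho_0A^{-1}\ \text{ on }\overline\Omega\ \ (\rho_0>0),\qquad \nu\cdot A\nabla\rho\le0\ \text{ on }\Gamma_1.\tag{Y}$$
He proves local exact controllability near $w$ for $T>T_0=4\max\rho/\rho_0$ (Theorem 1.2). He steers $w$ to $0$ when **every** equilibrium on a path from $w$ to $0$ satisfies (Y) (Theorem 1.3). His Neumann versions lose one derivative.

Zhou and Lei [ZL] prove local boundary controllability for nonlinear perturbations of the flat wave equation. Cui, Lu and Zhou [CLZ] treat local internal control of quasilinear equations under a multiplier condition. Zhang [Zh] announces, without proof, that local internal controllability follows from exact controllability of the linearization, and remarks that boundary control is similar. All these results require an exactly controllable linearization.

For linear waves, Burq, Dehman and Le Rousseau [BDL] prove observability under geometric control for $C^1$ metrics, with stability under time-independent perturbations. Coron and Trélat [CT] connect steady states of one-dimensional semilinear wave equations, where there is no trapping.

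### New results

We use one of two hypotheses.

* **(A)** $a$ and $b$ are analytic in $p$: they extend smoothly to $\overline\Omega\times\mathcal O$, holomorphically in $p$, where $\mathcal O$ is a complex neighbourhood of $\mathbb R^n$. No analyticity in $x$ is assumed.
* **(V)** $N(u)=\kappa(x,\nabla u)\operatorname{div}\big(\partial_pW(x,\nabla u)\big)$, with $\kappa>0$ and $W$ smooth.

**Theorem 1.** *Assume (A) or (V). Let $\mathcal C$ be a connected component of $\mathcal E$, and let $w_0,w_1\in\mathcal C$.*

*(a) For every $\eta>0$ there are $\eta',T>0$ such that every admissible state within $\eta'$ of $w_0$ can be steered in time $T$ to within $\eta$ of $w_1$. This holds however small $\Gamma_0$ is.*

*(b) Suppose $T_*(w_*)<\infty$ for **one** $w_*\in\mathcal C$. Then there are $\eta,T>0$ such that every admissible state within $\eta$ of $w_0$ can be steered **exactly**, in time $T$, to every admissible state within $\eta$ of $w_1$.*

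Part (b) uses the following local theorem, which needs neither (A) nor (V).

**Theorem 2.** *Let $w\in\mathcal E$ and $T>T_*(w)$. Any two admissible states $\mathbf u,\mathbf u'$ sufficiently close to $w$ are joined by a trajectory on $[0,T]$ with*
$$\|u-w\|_{X^m}+\|u-w\|_{H^m(\Sigma)}\le C(\|\mathbf u-w\|+\|\mathbf u'-w\|).$$

Under (Y), the function $\frac d{dt}\rho^2(x(t))$ increases at rate at least $\rho_0$ along a ray, and its modulus is at most $2\max\rho$. Hence $T_*\le T_0$, and Theorem 2 improves Yao's local theorem. It is a boundary result of the kind announced in [Zh], of which I know no published proof.

The main new result is Theorem 1. Under (A) or (V), it removes Yao's geometric hypothesis at all equilibria but one, and weakens it at that one. The remaining hypothesis cannot be dropped, as linear equations with a trapped ray show [Ra].

**Corollary 3.**

*(a) Consider $u_{tt}=\kappa(x,\nabla u)\Delta u$ with $T_*(0)<\infty$. The conclusion of Theorem 1(b) holds for any two harmonic functions in $H^m$ that vanish on $\Gamma_1$.*

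*(b) Let $\Omega$ be star-shaped, $\Gamma_0=\Gamma$, $a=a(p)$ and $b=0$, and assume (A) or (V). The conclusion of Theorem 1(b) holds for any two equilibria.*

*(c) Let $N(u)=\operatorname{div}\mathbf a(x,\nabla u)$ with $\partial_p\mathbf a$ symmetric positive definite, and let $\overline{\Gamma_0}\cap\Gamma_1=\emptyset$. Theorems 1 and 2 hold with the Neumann control $\mathbf a(x,\nabla u)\cdot\nu|_{\Gamma_0}$, with no loss of derivatives.*

**Example.** Yao's Example 1.1 is $u_{tt}=(1+|\nabla u|^2)\Delta u$ with $\Gamma_0=\Gamma$. He connects equilibria whose Hessians obey a size restriction. Corollary 3(a) removes that restriction.

On the unit disc, take $w=\operatorname{Re}(x_1+ix_2)^3$. Its metric $(1+9|x|^4)^{-1}dx^2$ has the closed geodesic $|x|=3^{-1/2}$, so the linearization is not exactly controllable in any time [Ra]. The nonlinear equation is nevertheless exactly controllable near $w$. As in Coron's return method [Co], the trajectories leave the neighbourhood of $w$ and come back.

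I do not estimate the time in Theorem 1, and I do not prove that theorem for smooth coefficients satisfying neither (A) nor (V).

## 2. Preliminaries

Fix $w\in\mathcal E$ and write
$$L=N'(w)=A:\nabla^2+\beta\cdot\nabla=\operatorname{div}(A\nabla\,\cdot)+B\cdot\nabla,$$
where $A\in H^{m-1}$ and $\beta,B\in H^{m-2}\subset C(\overline\Omega)$. We use five standard facts.

**(F1)** $H^{s_1}\cdot H^{s_2}\subset H^s$ if $s\le\min(s_1,s_2)$, $s_1+s_2\ge0$ and $s_1+s_2-s>n/2$. Hence $|\cdot|_k$ is an algebra norm for $k\ge m-2$, and $N:H^m\to H^{m-2}$ is smooth. Multiplication by $\operatorname{div}B$ is bounded from $H^1$ to $L^2$, and compact by density of smooth multipliers.

**(F2)** The map $v\mapsto(Lv,v|_\Gamma)$ is an isomorphism $H^s\to H^{s-2}\times H^{s-1/2}(\Gamma)$ for $s=1,\dots,m$. This follows from the maximum principle and elliptic regularity [GT, Ch. 8], [DH].

**(F3)** If $e\in H^1_0$ solves $L^*e=\omega e$ with $\omega\in\mathbb C$, and $\nu\cdot A\nabla e=0$ on $\Gamma_0$, then $e=0$. Indeed $e\in H^2$, and its extension by zero across $\Gamma_0$ solves an elliptic equation with Lipschitz principal part, bounded first-order terms and potential in some $L^q$, $q>n$. Such equations have unique continuation [Hö].

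**(F4)** Let $\tilde A\in C^1(\overline Q)$ be symmetric positive definite. The equation $z_{tt}=\operatorname{div}(\tilde A\nabla z)+F$ is well posed in $X^1$ for $F\in L^2(Q)$, initial data in $H^1\times L^2$, and compatible Dirichlet data in $H^1(\Sigma)$. The data also bound $\nu\cdot\tilde A\nabla z$ in $L^2(\Sigma)$, and
$$\frac d{dt}\int_\Omega(z_t^2+\tilde A\nabla z\cdot\nabla z)=2\int_\Gamma z_t\,\nu\cdot\tilde A\nabla z+\int_\Omega(2Fz_t+\tilde A_t\nabla z\cdot\nabla z).$$
These estimates come from the energy and Rellich identities, as in [LLT]. Their constants involve only the $C^1$ norm and ellipticity of $\tilde A$. By Duhamel iteration, one may add to the equation a bounded operator $H^1\times L^2\to L^2$ acting on $(z,z_t)$.

**(F5)** Let $g_k\in H^{m-k-1/2}(\Gamma)$, $k\le m-1$, vanish on $\Gamma_1$. There is $\varphi\in H^m(\Sigma)$, bounded by the $g_k$, with $\partial_t^k\varphi(0)=g_k$, which vanishes on $\Gamma_1$ and for $t\ge T/2$. This is the trace theorem for the pair $(H_0^m(\Gamma_0),L^2(\Gamma_0))$ [LM, Ch. 1, §§3, 11].

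### The linear problem

Call $\mathcal L(t)=\tilde A:\nabla^2+\tilde\beta\cdot\nabla$, with $\tilde A$ symmetric, *$\delta$-close to $L$* if
$$|\tilde A-A|_{m-1}+\|\tilde\beta-\beta\|_{H^{m-2}}+|\partial_t\tilde\beta|_{m-2}\le\delta\quad\text{for a.e. }t.$$
Then $\|\tilde A-A\|_{C^1(\overline Q)}\le C\delta$. Write $\mathcal L^{(j)}=\partial_t^j\mathcal L$. By (F1), the following operators have norm $O(\delta)$:
$$\begin{aligned}\mathcal L-L&:H^{s+2}\to H^s&&(-1\le s\le m-2),\\ \mathcal L^{(j)}&:H^{s+j+1}\to H^s&&(j\ge1,\ 0\le s\le m-1-j).\end{aligned}\tag{2}$$

Such operators arise as follows. We have $N(U+v)-N(U)=\mathcal Lv$ with
$$\tilde A=a(x,\nabla U+\nabla v),\qquad\tilde\beta=\int_0^1\partial_p\big[a(x,p):\nabla^2U+b(x,p)\big]_{p=\nabla U+s\nabla v}\,ds.\tag{3}$$
By (F1), this $\mathcal L$ is $C\delta$-close to $L$ if $\|U-w\|_{C^m([0,T];H^m)}+\sup_t|v|_m\le\delta\le1$.

The next lemma follows the method of Dafermos and Hrusa [DH].

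**Lemma 4.** *Fix $T$, and let $\mathcal L$ be $\delta$-close to $L$ with $\delta$ small.*

*(i) For each $t$, the system*
$$\sum_{j=0}^k\binom kj\mathcal L^{(j)}y_{k-j}=y_{k+2}\qquad(0\le k\le m-2)\tag{4}$$
*has a unique solution $y_k\in H^{m-k}$, $k\le m-2$, with prescribed traces and prescribed $(y_{m-1},y_m)\in H^1\times L^2$.*

*(ii) Let $v\in X^m$ solve $v_{tt}=\mathcal Lv+f$ with $v|_\Sigma=\varphi\in Y^m$, and put $z=\partial_t^{m-1}v$. Then*
$$|v|_m\le C\Big(|z|_1+|f|_{m-2}+\sum_{k\le m-2}\|\partial_t^k\varphi\|_{H^{m-k-1/2}}\Big),\tag{5}$$
$$z_{tt}=\operatorname{div}(\tilde A\nabla z)+B\cdot\nabla z+\partial_t^{m-1}f+O_{L^2}(\delta|v|_m),\tag{6}$$
$$\|v\|_{X^m}\le C\big(|v(0)|_m+\|\varphi\|_{Y^m}+\|f\|_{C^{m-1}([0,T];H^{m-2})}\big).\tag{7}$$

*(iii) Suppose $v_k\in H^{m-k}$, $k\le m$, satisfy (4) at $t=0$. Let $\varphi\in Y^m$ satisfy $\partial_t^k\varphi(0)=v_k|_\Gamma$ for $k\le m-1$. Then $v_{tt}=\mathcal Lv$, $v|_\Sigma=\varphi$ has a solution $v\in X^m$ with $\partial_t^kv(0)=v_k$.*

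*Proof.* For $\mathcal L=L$, system (4) is triangular. By (F2) it is invertible, with arbitrary sources and traces, both on $\prod_kH^{m-k}$ and on $\prod_kH^{m-1-k}$. By (2) this persists for small $\delta$, and the operator of the system on the first space is Lipschitz in $t$. This proves (i) and (5).

Differentiating the equation $m-1$ times and using (2) gives (6). Then (F4), (5) and Gronwall's lemma give (7).

For (iii), put $(y_{m-1},y_m)=(z,z_t)$ and define the other $y_k$ by (i), with traces $\partial_t^k\varphi$. Impose (4) also for $k=m-1$, with $y_{m+1}=z_{tt}$. This is a wave equation for $z$ covered by (F4). Solve it with initial data $(v_{m-1},v_m)$ and boundary data $\partial_t^{m-1}\varphi$.

Then $y_k\in C([0,T];H^{m-k})$ and $y_k(0)=v_k$. Since $(z,z_t)$ is Lipschitz into $L^2\times H^{-1}$, each $y_k$ is Lipschitz into $H^{m-1-k}$. Put $r_k=\partial_ty_k-y_{k+1}$. Differentiating equation $k$ and subtracting equation $k+1$ shows that the $r_k$ solve (4), with zero traces and $r_{m-1}=r_m=0$. Invertibility on the second space gives $r_k=0$. Take $v=y_0$. ∎

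### The nonlinear problem

**Lemma 5** (cf. [Y, Theorem 1.1]). *Fix $T$. Suppose $\partial_t^k\varphi(0)=u_k|_\Gamma$ for $k\le m-1$, and $\epsilon=\|\mathbf u-w\|+\|\varphi-w\|_{Y^m}$ is small. Then $u_{tt}=N(u)$ has a solution with these data, and $\|u-w\|_{X^m}\le C\epsilon$.*

*Proof.* Put $v_0=u_0-w$ and $v_k=u_k$ for $k\ge1$. Let
$$K=\{\bar v:\ \operatorname{ess\,sup}_t|\bar v|_m\le C_1\epsilon,\ \ \partial_t^k\bar v(0)=v_k\ (k\le m-1)\}.$$
For large $C_1$, this set contains $\sum_{k<m}\frac{t^k}{k!}\chi(t\langle D\rangle)v_k$. Here the $v_k$ are extended to $\mathbb R^n$, and $\chi\in C_c^\infty(-T/2,T/2)$ equals $1$ near $0$.

The set $K$ is convex and compact in $H^{m-1}(Q)$. Convergence in $K$ implies weak convergence in $H^m(Q)$ and strong convergence in $C^1(\overline Q)$.

Let $\mathcal L[\bar v]$ be the operator (3) with $U=w$ and $v=\bar v$. The relation $v_{tt}=\mathcal L[\bar v]v$ is closed in $K\times K$. Since $\mathcal L[\bar v]\bar v=N(w+\bar v)$, the $v_k$ satisfy (4) at $t=0$.

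For $C_1$ large and $\epsilon$ small, Lemma 4 with boundary data $\varphi-w$ therefore defines a continuous map $\bar v\mapsto v$ from $K$ into $K\cap X^m$. Apply Schauder's theorem. ∎

## 3. Observability under time-dependent perturbations

**Proposition 6.** *Let $T>T_*(w)$. There are $\delta,C>0$ such that, if $\tilde A$ is symmetric and $\|\tilde A-A\|_{C^1(\overline Q)}\le\delta$, every solution $\psi\in X^1$ of*
$$\psi_{tt}=\operatorname{div}(\tilde A\nabla\psi)-\operatorname{div}(B\psi),\qquad\psi|_\Sigma=0\tag{8}$$
*satisfies $\|\psi\|_{X^1}\le C\|\partial_t^m(\nu\cdot\tilde A\nabla\psi)\|_{H^{-m}(\Sigma_0)}$.*

As in [BDL], we derive a transport equation for a defect measure and find a ray in its support. We give the proof because we need time-dependent coefficients and a weak observation norm.

**Claim.** *Let $T>T_*(w)$ and $A_k\to A$ in $C^1(\overline Q)$. Let $\psi_k$ solve (8) with $\tilde A=A_k$, be bounded in $X^1$, and tend weakly to $0$ in $H^1(Q)$. If $n_k=\nu\cdot A_k\nabla\psi_k$ satisfies $\partial_t^mn_k\to0$ in $H^{-m}(\Sigma_0)$, then $\psi_k\to0$ in $X^1$.*

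*Proof of the Claim.* We pass to subsequences freely and take $\psi_k$ real. By (F4) and Green's formula, $n_k\rightharpoonup0$ in $L^2(\Sigma)$.

**Step 1: the measure.** Extend $\psi_k$ by zero, and let $\mu$ be its $H^1$ microlocal defect measure [Gé], [Ta].

The distribution $\partial_t^2\psi_k-\operatorname{div}(A_k\nabla\psi_k)$ is the sum of $n_k\delta_\Gamma$ and a term bounded in $L^2$. It is therefore precompact in $H^{-1}_{\rm loc}$. By the localization principle, $\mu$ is carried by $\{\tau^2=A\xi\cdot\xi\}$.

Since $\mu$ is even in $(\tau,\xi)$, we may normalize $\tau=-1$. We then regard $\mu$ as a measure on
$$\{(t,x,\xi):0<t<T,\ x\in\overline\Omega,\ A\xi\cdot\xi=1\}.$$

**Step 2: the transport equation.** Put
$$V=\partial_t+A\xi\cdot\partial_x-\tfrac12\nabla_x(A\xi\cdot\xi)\cdot\partial_\xi,\qquad J=-\nu\cdot\partial_\xi .$$
We show that there are a continuous function $f$ and a Radon measure $\sigma\ge0$, carried by $\{x\in\Gamma_1,\ A\xi\cdot\xi\le1\}$, such that
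$$\int(Vg+fg)\,d\mu+\int Jg\,d\sigma=0\qquad\text{for all }g\in C^1_c((0,T)\times\mathbb R^{2n}).\tag{9}$$

It suffices to prove this locally. Indeed, for a partition of unity $\chi_i(t,x)$, apply the local identities to $\chi_ig$ and take $f=\sum\chi_if_i$, $\sigma=\sum\chi_i\sigma_i$.

Use a chart of Jacobian one in which $\Omega=\{x_n>0\}$. Interior charts are treated in the same way, without boundary terms. Write $x_0=t$ and $\zeta=(\tau,\xi)=(\zeta',\xi_n)$. Dividing (8) by $A_k^{nn}$ and using (F1), we get, in $x_n>0$,
$$P_k\psi_k=\ell\cdot\nabla_{t,x}\psi_k+o_{L^2}(1),\qquad P_k=\sum_{i,j=0}^n\partial_ip_k^{ij}\partial_j,\qquad p_k^{nn}=1.$$
Here $\ell$ is continuous, and the $p_k^{ij}$ converge in $C^1$ to the coefficients of $p=(A\xi\cdot\xi-\tau^2)/A^{nn}$. Let $\vartheta$ be the $L^2$ defect measure of $\partial_n\psi_k|_{x_n=0}$.

Let $q(\zeta')$ be smooth, real, even, and homogeneous of degree $0$ at infinity, and put $M=q(D')$. Calderón's theorem [Ca] bounds $[c,M]\partial_j$ and $\partial_j[c,M]$ on $L^2$ by $C\|c\|_{C^1}$ for $j<n$. Since $p_k^{nn}$ is constant,
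$$\|[P_k,M]\|_{H^1\to L^2}\le C\sum_{(i,j)\ne(n,n)}\|p_k^{ij}\|_{C^1}.\tag{10}$$

Let $Y$ be a smooth vector field with compact support in the chart. Put $y=M(\chi\psi_k)$, where the cutoff $\chi$ equals $1$ near $\operatorname{supp}Y$. Then $y=0$ on $x_n=0$, and $P_ky\in L^2$ in $x_n>0$. The Rellich identity, justified by tangential mollification, reads
$$2\int P_ky\,Yy+\int\Big(2p_k^{ij}\,\partial_iY^l\,\partial_jy\,\partial_ly-\partial_l(Y^lp_k^{ij})\,\partial_iy\,\partial_jy\Big)+\int_{x_n=0}Y^n|\partial_ny|^2=0.$$

Now let $k\to\infty$. Tangential operators act on $\mu$ through their symbols, because $\zeta'\ne0$ on $\operatorname{supp}\mu$. By (10), the limit of the commutator term may be computed with smooth coefficients and then extended by $C^1$ approximation. With $H_p$ the Hamilton field of $p$, the three terms tend to
$$\int\big(2q^2\,\ell\cdot\zeta+H_p(q^2)\big)\,Y\!\cdot\zeta\,d\mu,\qquad\int q^2H_p(Y\!\cdot\zeta)\,d\mu,\qquad\int q^2Y^n\,d\vartheta.$$
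Thus $g=q^2\,Y\cdot\zeta$ satisfies
$$\int(H_pg+2(\ell\cdot\zeta)g)\,d\mu+\int\partial_{\xi_n}g\,d\vartheta=0.\tag{11}$$

Take $Y=Y^n\partial_n$, with $q^2Y^n$ supported where $p$ has no real root $\xi_n$. Then (11) shows that $\vartheta$ vanishes on that set. So on $\operatorname{supp}\vartheta$ there are real roots $\xi_n^-\le\xi_n^+$. In particular $\tau\ne0$ there, and we again normalize $\tau=-1$. The hypothesis on $\partial_t^mn_k$ gives $\tau^{2m}\vartheta=0$ over $\Sigma_0$. Hence $\vartheta$ lies over $\Gamma_1$.

Since $p$ does not depend on $t$, the field $H_p$ is tangent to $\{\tau=-1\}$. By polarization in $q$, linearity and density, (11) holds for all $g=g_0+g_1\xi_n$ with $g_i(t,x,\xi')\in C_c^1$.

Next let $g$ be a polynomial in $\xi_n$ with such coefficients. Divide it by the monic quadratic $p$, so that $g=g_0+g_1\xi_n+g_2p$. The last term contributes nothing to the $\mu$ integral, and
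$$g_1=\int_0^1\partial_{\xi_n}g\big(\xi_n^-+s(\xi_n^+-\xi_n^-)\big)\,ds.$$
So (11) holds for $g$ once $\vartheta$ is replaced by the image of $\vartheta\otimes ds$ on the segments $[\xi_n^-,\xi_n^+]$. By density it then holds for all $g\in C^1_c$.

On $\operatorname{supp}\mu$ we have $H_p=2V/A^{nn}$, and $J$ is a positive multiple of $\partial_{\xi_n}$. Replacing $g$ by $A^{nn}g$ gives (9).

**Step 3: a ray in the support.** Suppose that $K=\operatorname{supp}\mu\cup\operatorname{supp}\sigma$ is nonempty. For $\varrho\in K$, let $F(\varrho)$ be the convex hull of the following vectors: $V(\varrho)$ if $\varrho\in\operatorname{supp}\mu$, and $J(\varrho)$ if $\varrho\in\operatorname{supp}\sigma$. This map is upper semicontinuous, with nonempty compact convex values.

We use the viability theorem in its local form [CLSW, Ch. 4, §2]. For such a map on a locally closed set $K$, suppose that every proximal normal $e$ at every $\varrho_0\in K$ satisfies $\min_{v\in F(\varrho_0)}e\cdot v\le0$. Then each point of $K$ starts a solution of $\varrho'\in F(\varrho)$ that remains in $K$ for a short time.

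Let $e$ be a proximal normal at $\varrho_0$. For large $C$,
$$\phi(\varrho):=e\cdot(\varrho-\varrho_0)-C|\varrho-\varrho_0|^2\le-|\varrho-\varrho_0|^2\quad\text{on }K.$$
Insert $g=(\phi+\eta)_+^2$, cut off near $\varrho_0$, into (9):
$$\int(\phi+\eta)_+\big(2V\phi+f(\phi+\eta)_+\big)\,d\mu+2\int(\phi+\eta)_+J\phi\,d\sigma=0.$$
If $e\cdot v$ had one strict sign on $F(\varrho_0)$, the left side would be nonzero for small $\eta>0$. So the viability theorem applies to both $F$ and $-F$.

We obtain a maximal curve in $K$ with $\varrho'(s)=\theta V+(1-\theta)J$, where $\theta=t'(s)\in[0,1]$. Almost everywhere, $\theta>0$ implies $A\xi\cdot\xi=1$, and $\theta<1$ implies $x\in\Gamma_1$.

Extend $\nu$ smoothly to $\overline\Omega$. Then $(\nu\cdot\xi)'=O(\theta)-(1-\theta)$. Since $\xi$ is bounded and $\int\theta\,ds\le T$, the parameter interval is finite. By maximality, $t(s)$ runs from $0$ to $T$.

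Reparametrize by $t$, using the right-continuous inverse of $t(s)$. The image of $\theta\,ds$ is $dt$. Let $\lambda$ be the image of $(1-\theta)\,ds$. The result is a ray of duration $T>T_*(w)$, a contradiction.

Hence $\mu=0$. So $\psi_k\to0$ in $H^1((T/3,2T/3)\times\Omega)$, and then in $X^1$ by the energy estimate. ∎

*Proof of Proposition 6.* We use the compactness–uniqueness argument of [BLR]. First take $\tilde A=A$. Let $\mathcal N_{T'}$ be the space of initial data for which $\partial_t^m(\nu\cdot A\nabla\psi)=0$ on $(0,T')\times\Gamma_0$.

By the Claim, $\mathcal N_{T'}$ is finite-dimensional for $T'>T_*$. It decreases with $T'$, so $\mathcal N_{T'}=\mathcal N_{T''}$ for some $T_*<T'<T''\le T$. This space is then invariant under small positive time translations.

If it were nonzero, its complexification would contain a nonzero solution $\exp(\omega t)e(x)$ with $L^*e=\omega^2e$. Here $\omega\ne0$ by (F2). Thus $\nu\cdot A\nabla e=0$ on $\Gamma_0$, contradicting (F3). So $\mathcal N_T=0$.

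If the proposition failed, there would be $A_k\to A$ and solutions of norm one whose observations tend to zero. Any weak limit has data in $\mathcal N_T=0$. The Claim then gives a contradiction. ∎

## 4. Proof of Theorem 2

**Linear control.** Let $\mathcal L$ be $\delta$-close to $L$. For $\varphi\in H_0^m(\Sigma_0)$, solve $v_{tt}=\mathcal Lv$ with boundary value $\varphi$ and zero initial data. Put $z=\partial_t^{m-1}v$ and
$$R\varphi=(z,z_t)(T)\in H_0^1\times L^2.$$
For a solution $\psi$ of (8), define
$$I(t)=\int_\Omega\big(z_t\psi_t+\tilde A\nabla z\cdot\nabla\psi-(B\cdot\nabla z)\psi\big).$$
Differentiate $I$ using the polarized identity in (F4), together with (6). The terms containing $B$ cancel. With (7), we find
$$I(T)=\int_{\Sigma_0}\partial_t^m\varphi\;\nu\cdot\tilde A\nabla\psi+O\big(\delta\|\varphi\|_{H^m}\|\psi\|_{X^1}\big).$$

By (F2), the bilinear form defining $I(T)$ identifies $H_0^1\times L^2$ with its dual, uniformly for small $\delta$. Proposition 6 therefore bounds $R^*$ from below. Hence $R$ is onto and has a right inverse bounded uniformly for small $\delta$.

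**Fixed point.** Put $\epsilon=\|\mathbf u-w\|+\|\mathbf u'-w\|$. Define $v_k$ and $v_k'$ from $\mathbf u$ and $\mathbf u'$ as in Lemma 5. Define $K$ as there, adding the conditions $\partial_t^k\bar v(T)=v'_k$ for $k\le m-1$. Set
$$\Phi(\bar v)=\{v\in K:\ v_{tt}=\mathcal L[\bar v]v,\ \ v|_{\Gamma_1}=0,\ \ \|v\|_{H^m(\Sigma)}\le C_1\epsilon\}.$$
This map has convex values and closed graph.

Its values are nonempty for $C_1$ large and $\epsilon$ small. To see this, use (F5) to choose boundary data of size $O(\epsilon)$ compatible with both end states, and solve by Lemma 4. Using the right inverse of $R$, add an element of $H^m_0(\Sigma_0)$ of size $O(\epsilon)$ so that
$$(\partial_t^{m-1}v,\partial_t^mv)(T)=(v'_{m-1},v'_m).$$
Both $(\partial_t^kv(T))_k$ and $(v_k')_k$ solve (4) at time $T$, with the same traces. By Lemma 4(i) they coincide, so $v\in\Phi(\bar v)$.

The Kakutani–Fan–Glicksberg theorem gives $v\in\Phi(v)$. By Lemma 4(iii) and uniqueness in $X^1$, we have $v\in X^m$. Then $u=w+v$ is the required trajectory. ∎

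## 5. Moving between nearby equilibria without geometric control

Write $w_0\to w_1$ if the conclusion of Theorem 1(a) holds for this pair. This relation is transitive.

**Proposition 7.** *Assume (A) or (V). Every $w\in\mathcal E$ has a neighbourhood in $\mathcal E$ in which $w_0\to w_1$ for all pairs.*

We first show that sufficiently accurate approximate solutions can be followed. Let $E=\{v\in H^m:v|_{\Gamma_1}=0\}$.

**Lemma 8.** *There are $\delta_1,c,C>0$, depending only on $w$, with the following property. Let $t_0<t_1$ be integers, and let $U\in C^\infty([t_0,t_1];E)$ satisfy $\|U-w\|_{C^m([t_0,t_1];H^m)}\le\delta_1$. For an admissible state $\mathbf u$, put*
$$D=\sum_{k\le m}\|u_k-\partial_t^kU(t_0)\|_{H^{m-k}},\qquad F_j=\|U_{tt}-N(U)\|_{C^{m-1}([j-1,j];H^{m-2})},$$
$$\Delta=e^{c(t_1-t_0)}D+\max_{t_0<j\le t_1}e^{c(t_1-j)}F_j.$$
*If $\Delta\le\delta_1$, there is a trajectory on $[t_0,t_1]$ starting from $\mathbf u$ with $|u-U|_m\le C\Delta$.*

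*Proof.* As boundary data take $U|_\Gamma$, plus the lifting (F5) of the traces of $u_k-\partial_t^kU(t_0)$, supported in $t<t_0+1$.

While $v=u-U$ remains small, Lemma 5 extends the solution by one unit of time. By (3) and (7),
$$\sup_{[j-1,j]}|v|_m\le C_0\big(|v(j-1)|_m+F_j\big),\tag{12}$$
where $C_0\ge1$ depends only on $w$. Choose $e^c=2C_0$. Induction gives $|v|_m\le(1+2C_0)\Delta$, which maintains the required smallness if $\delta_1$ is small. ∎

### A right inverse with small spectral radius

Let $Z=E\cap\ker L$.

**Lemma 9.** *For every $r>0$ there is a bounded operator $G:H^{m-2}\to E$ with $LG=I$ whose spectral radius on $H^{m-2}$ is less than $r$.*

*Proof.* The inverse $G_0$ of $L$ with zero Dirichlet data is compact on $H^{m-2}$. Let $\Pi$ be its Riesz projection for the eigenvalues of modulus at least $r$. It is real and has finite rank.

We claim that the finite-dimensional pair $(G_0|_{\operatorname{ran}\Pi},\Pi Z)$ is controllable. Otherwise, the Hautus test gives a nonzero complex functional $\ell=\ell\Pi$ with
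$$\ell G_0=\omega\ell,\qquad\omega\ne0,\qquad\ell|_Z=0.$$
Since $\ell=\omega^{-j}\ell G_0^j$ for every $j$, (F2) shows that $\ell$ extends to $H^{-1}$. Thus $\ell(f)=\int fe$ for some $e\in H_0^1$.

For $y\in E$ we have $y-G_0Ly\in Z$, and therefore
$$\int ye=\omega\int(Ly)e.$$
Taking $y\in C_c^\infty(\Omega)$ gives $L^*e=\omega^{-1}e$. General $y\in E$ then gives $\nu\cdot A\nabla e=0$ on $\Gamma_0$. This contradicts (F3) and proves the claim.

By the pole assignment theorem [Wo], there is a real linear map $K:\operatorname{ran}\Pi\to Z$ such that $G_0+\Pi K$ is nilpotent on $\operatorname{ran}\Pi$. Put $G=G_0+K\Pi$. Then $LG=I$. Moreover $G$ is block triangular, with diagonal blocks $G_0+\Pi K$ and $G_0|_{\ker\Pi}$. ∎

For any bounded right inverse $G:H^{m-2}\to E$, consider the map
$$E\to Z\times H^{m-2},\qquad v\mapsto(v-GLv,\ N(w+v)).$$
Its derivative at $0$ has the inverse $(h,f)\mapsto h+Gf$. So it has a smooth local inverse $S$, with
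$$N(w+S(h,f))=f,\qquad\partial_fS(0,0)=G.\tag{13}$$
The equilibria near $w$ are exactly the functions $w+S(h,0)$. Write $w_i=w+S(h_i,0)$.

### Proof of Proposition 7 under (A)

Trapped high frequencies may grow exponentially, and we have no way to damp them. We therefore construct an approximate solution on $(-\infty,0]$ whose error is small even after amplification by $e^{c|t|}$. The iteration with Cauchy estimates is in the spirit of Neishtadt [Ne]. Lemma 9 lets us prescribe its rate of convergence.

**Constants.** Take $c$ from Lemma 8. Choose $\gamma>0$ with $2^{1/(16\gamma)}\ge e^c$, put $r=\gamma^2/8$, and take $G$ from Lemma 9. In the equivalent norm
$$\|f\|_*=\sum_{j\ge0}r^{-j}\|G^jf\|_{H^{m-2}},$$
the operator $G$ has norm at most $r$.

Under (A), the maps $N$ and $S$ are holomorphic on the complexified spaces. By (13), there is a product of small complex balls about $(0,0)$ on which $S$ is Lipschitz into $H^m$ and
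$$\|S(h,f)-S(h,f')\|_*\le2r\|f-f'\|_*.\tag{14}$$
All these choices depend only on $w$. We now take $h_0,h_1$ sufficiently small. Constants below are independent of $\varepsilon$, $j$ and $k$.

**The iteration.** For small $\varepsilon>0$, define
$$h(t)=h_0+e^{-\varepsilon^2t^2}(h_1-h_0),$$
$$f_0=0,\qquad U_k=w+S(h,f_k),\qquad f_{k+1}=\partial_t^2U_k.$$
By (13),
$$\partial_t^2U_k-N(U_k)=f_{k+1}-f_k.\tag{15}$$

For an integer $j\le0$, put $R_j=(|j|+\varepsilon^{-1})/4$ and $s=\varepsilon|j|$. On the complex disc $|t-j|\le R_j$,
$$\operatorname{Re}(\varepsilon^2t^2)\ge s^2-\frac{s(s+1)}2-\frac{(s+1)^2}{16}\ge\frac{s^2}4-1.$$
Hence, on this disc,
$$\|h(t)-h_0\|\le3e^{-\varepsilon^2j^2/4}\|h_1-h_0\|.\tag{16}$$
Cauchy's estimate, applied to $U_0-w_0$, gives
$$\|f_1\|_*\le\alpha_j:=C\varepsilon^2e^{-\varepsilon^2j^2/4}\qquad\text{for }|t-j|\le R_j/2.$$

Taking two derivatives costs a factor $2\gamma^{-2}$ when the radius shrinks by $\gamma$. Since $2\gamma^{-2}\cdot2r=\frac12$, induction with (14) gives
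$$\|f_{k+1}-f_k\|_*\le2^{-k}\alpha_j,\qquad\|U_{k+1}-U_k\|_{H^m}\le C2^{-k}\alpha_j\tag{17}$$
for $|t-j|<R_j/2-k\gamma$. The iterates stay in the domain of $S$ because $\|f_k\|_*\le2\alpha_j=O(\varepsilon^2)$. They are real for real $t$. The definitions on different discs agree, because the recursion is local in $t$.

**Gluing.** Put $k_j=\lfloor R_j/(4\gamma)\rfloor$. By the choice of $\gamma$,
$$2^{-k_j}\le2e^{-c|j|}.$$
For small $\varepsilon$, (17) holds on $|t-j|\le2$ for all $k\le k_{j-1}$. Cauchy's estimate then gives the same bounds, up to a constant, for any fixed number of time derivatives on $[j-1,j]$.

Fix a smooth $\chi$ equal to $1$ near $-1$ and to $0$ near $0$. Define
$$U=U_{k_j}+\chi(t-j)\,(U_{k_{j-1}}-U_{k_j})\quad\text{on }[j-1,j].$$
Then $U\in C^\infty((-\infty,0];E)$. From (15)–(17), and since $h(0)=h_1$ and $h'(0)=0$, we obtain
$$F_j\le C\varepsilon^2e^{-c|j|},$$
$$\|U-w_0\|_{C^m([j-1,j];H^m)}\le C(\|h_1-h_0\|+\varepsilon^2)\,e^{-\varepsilon^2j^2/4},$$
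$$(U,U_t)(0)=(w_1,0)+O(\varepsilon^2).$$
In particular $U$ satisfies the $\delta_1$ bound of Lemma 8.

**Conclusion.** Choose an integer $t_0$ so negative that
$$e^{c|t_0|-\varepsilon^2t_0^2/4}\le\varepsilon^2.$$
Put $t_1=0$ and $\eta'=\varepsilon^2e^{-c|t_0|}$. For every admissible state within $\eta'$ of $w_0$, we have $\Delta\le C\varepsilon^2$. Lemma 8 steers this state, in time $|t_0|$, to within $C\varepsilon^2$ of $w_1$. Since $\varepsilon$ is arbitrarily small, $w_0\to w_1$. ∎

### Proof of Proposition 7 under (V)

We use a quasi-static deformation, as in [CT]. An almost conserved energy takes the place of feedback.

Take $G=G_0$ in (13). Let $\theta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\varepsilon^{-1}\in\mathbb N$, put
$$U(t)=w+S\big(h_0+\theta(\varepsilon t)(h_1-h_0),0\big),\qquad0\le t\le\varepsilon^{-1}.$$
Each $U(t)$ is an equilibrium. So $f=N(U)-U_{tt}$ satisfies $\partial_t^kf=O(\varepsilon^{k+2})$ in $H^m$.

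Start within $\varepsilon^2$ of $w_0$, use the control from the proof of Lemma 8, and put $v=u-U$. By (12), $|v|_m\le C\varepsilon^2$ on $[0,1]$. For $t\ge1$ we have $v|_\Gamma=0$.

Suppose that $|v|_m\le\varepsilon$ on $[0,j]$. Put $\kappa=\kappa(x,\nabla U)$. Since $N(U)=0$, hypothesis (V) gives
$$N'(U)=\kappa\operatorname{div}\big(\kappa^{-1}a(x,\nabla U)\nabla\,\cdot\big).$$
The operator (3) therefore differs from $\kappa\operatorname{div}(\kappa^{-1}\tilde A\nabla\,\cdot)$ by a first-order operator whose coefficients are $O(\varepsilon)$ in $L^\infty$. Also
$$|\partial_t\tilde A|_{m-2}+|\partial_t\tilde\beta|_{m-2}+\|\partial_t\kappa\|_{L^\infty}\le C\varepsilon.$$
Consequently $z=\partial_t^{m-1}v$ satisfies
$$z_{tt}=\kappa\operatorname{div}(\kappa^{-1}\tilde A\nabla z)+O_{L^2}(\varepsilon|v|_m+\varepsilon^3).$$

Let $\mathsf E=\int\kappa^{-1}(z_t^2+\tilde A\nabla z\cdot\nabla z)$. For $t\ge1$, (5) gives $|v|_m\le C(\mathsf E^{1/2}+\varepsilon^2)$. The energy identity then gives
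$$\mathsf E'\le C\varepsilon(\mathsf E+\varepsilon^4).$$
Since $j\le\varepsilon^{-1}$, Gronwall's lemma yields $|v|_m\le C\varepsilon^2$ on $[0,j]$, with $C$ independent of $j$ and $\varepsilon$.

For small $\varepsilon$, (12) extends the solution and the bound $|v|_m\le\varepsilon$ by one more unit of time. By induction the solution reaches $t=\varepsilon^{-1}$, where it is within $C\varepsilon^2$ of $w_1$. ∎

## 6. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* By Proposition 7, the relation "$w_0\to w_1$ and $w_1\to w_0$" is an equivalence relation on $\mathcal E$ with open classes. The connected set $\mathcal C$ lies in one class. This proves (a).

For (b), use (a) to steer the initial state into the neighbourhood of $w_*$ given by Theorem 2. If the target is $(u_0',u_1')$, also steer $(u_0',-u_1')$ into that neighbourhood, and reverse this second trajectory in time. Join the two trajectories by Theorem 2. The three durations do not depend on the states. ∎

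*Proof of Corollary 3.* (a) Hypothesis (V) holds with $W=|p|^2/2$. The set $\mathcal E$ is a vector space, so it is connected.

(b) Let $\Omega$ be star-shaped about $0\in\Omega$. For $w\in\mathcal E$, the functions
$$w(0)+s^{-1}\big(w(sx)-w(0)\big),\qquad0<s\le1,$$
form a continuous path in $\mathcal E$. By interior regularity, this path converges in $H^m$ to an affine function as $s\to0$. The affine functions form a connected set of equilibria. Their rays are straight lines, so $T_*<\infty$ for them. Thus $\mathcal E$ is connected and Theorem 1(b) applies.

(c) Symmetry of $\partial_p\mathbf a$ gives $\mathbf a=\partial_pW$, so (V) holds. Take the trajectory $u$ already constructed and use its conormal trace as the control. This trace lies in $\bigcap_{k\le m-2}C^k([0,T];H^{m-k-3/2}(\Gamma_0))$.

It remains to check that this control determines $u$. If $\tilde u\in X^m$ has the same initial and boundary data, then $v=\tilde u-u$ satisfies
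$$v_{tt}=\operatorname{div}(\hat A\nabla v),\qquad v|_{\Gamma_1}=0,\qquad\nu\cdot\hat A\nabla v|_{\Gamma_0}=0.$$
Here $\hat A=\int_0^1\partial_p\mathbf a(x,\nabla u+s\nabla v)\,ds$ is $C^1$, symmetric and positive definite. The energy estimate gives $v=0$. ∎
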